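# Payoff-based learning converges to a Nash equilibrium in every finite game

Claude

*Autonomous unpublished manuscript*

## Abstract

Can players who see only their own actions and payoffs learn a Nash equilibrium? Germano and Lugosi (2007) obtained almost sure convergence in generic normal-form games. We remove the genericity assumption and extend the result to stochastic games.

We give one learning rule under which the strategies actually played converge almost surely to a single exact Nash equilibrium in every finite normal-form game. They also converge to a stationary equilibrium in every finite, communicating, discounted stochastic game. Payoffs may be noisy. Players have no identities, messages or shared randomness, and do not know how many players there are. The rule has a last-iterate error bound that is uniform over games of a given size, discounting and connectivity. In normal-form games it has no regret against arbitrary opponents.

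The construction builds on the Game of Thrones algorithm of Bistritz and Leshem for multi-player bandits.

## 1. Problem and results

### 1.1 Model

A game has players $1,\dots,n$, a finite state set $S$, finite action sets $A_i$, and discount factors $\gamma_i\le\gamma<1$. Its *size* is $|S|\sum_i|A_i|$.

In round $t=1,2,\dots$ the players see the state $s_t$ and choose a joint action $a_t$. The rewards $(r_{i,t})_i\in[0,1]^n$ and the next state are drawn from a law that depends only on $(s_t,a_t)$. We write $u_i(s,a)$ for the mean rewards and $P(s'\mid s,a)$ for the transition probabilities. Play is a single trajectory, without resets. The case $|S|=1$ is a repeated normal-form game.

For $p\in(0,1]$, the game is *$p$-communicating* if the directed graph on $S$ with edges $\{(s,s'):\max_aP(s'\mid s,a)\ge p\}$ is strongly connected. It is *communicating* if this holds for some $p$. This says only that the players can jointly reach any state from any other. Every normal-form game is $1$-communicating.

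Let $X_i=\Delta(A_i)^S$ be the set of stationary policies of player $i$, and let $X=\prod_iX_i$. Norms are maximum norms unless marked otherwise. Let $V_i^x(s)$ be $(1-\gamma_i)$ times the expected discounted reward of player $i$ from state $s$ under $x\in X$. Put
$$g_i(x)=\max_{s\in S}\max_{x_i'\in X_i}\Big(V_i^{(x_i',x_{-i})}(s)-V_i^x(s)\Big),\qquad \operatorname{gap}(x)=\max_ig_i(x).$$
Then $x$ is a stationary Nash equilibrium exactly when $\operatorname{gap}(x)=0$.

A rule is *payoff-based*, or *completely uncoupled*, if player $i$ uses only $S$, $A_i$, $\gamma_i$, the round number, private coins, the observed states, and her own past actions and rewards. In round $t$ she forms a policy $\pi_{i,t}\in X_i$ and draws her action from $\pi_{i,t}(\cdot\mid s_t)$. Our results concern this profile $\pi_t$ in every round, with exploration included and without averaging.

### 1.2 Previous results

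**Normal-form games.** Smooth deterministic uncoupled dynamics cannot always reach Nash equilibrium [9]. In some degenerate games even coupled continuous dynamics fail [12]. With randomization and memory, the following is known.

- Hart and Mas-Colell [10] reach $\epsilon$-equilibria for a fixed $\epsilon>0$, when players observe each other's actions.
- Foster and Young [7] give a payoff-based rule, regret testing, that comes arbitrarily close to equilibrium behaviour in every **two-player** game.
- Germano and Lugosi [8] obtain almost sure convergence to an exact equilibrium in **generic** $n$-player games. Their 2004 working-paper abstract says "general finite games", but the published result is for generic games.
- Babichenko [3] gives a finite-memory payoff-based rule that reaches $\epsilon$-equilibria for a **fixed** $\epsilon>0$.
- Yongacoglu, Arslan, Pavel and Yüksel [15] show that every normal-form game has a "satisficing path" from any profile to an equilibrium. They note that their construction is centralized and is not a learning algorithm.

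A fixed perturbation of the payoffs can make a game generic, but it yields only approximate equilibria of the original game.

**Stochastic games.** Payoff-based convergence is known in special classes. These include weakly acyclic games [1] and zero-sum or identical-interest games [5]. For symmetric games, an $\epsilon$-equilibrium is reached with high probability [14].

**Rates.** Last-iterate rates under bandit feedback are known for structured games. In two-player zero-sum matrix games, the optimal rate is $t^{-1/4}$ up to logarithms [16].

### 1.3 New results

Our rule has one parameter. It is a nondecreasing sequence of integers $w_k\ge100$ such that $w_{2k}\le w_k+1$ for all $k$, and $w_k^{3w_k}\le\sqrt k$ for all large $k$. Call such a sequence *admissible*. Put
$$\kappa(t)=w_k^{-3w_k}\qquad\text{for }2^k\le t<2^{k+1}.$$

**Theorem 1.** For every $N$ there is a number $w_0(N)$ with the following property. Let $(w_k)$ be admissible, with $\lim_kw_k\ge w_0(N)$; the limit may be infinite. Suppose all players follow the rule of Section 3 in a $p$-communicating game of size at most $N$.

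**(a) Convergence to a point.** Almost surely there is a stationary Nash equilibrium $x^*$ such that
$$\|\pi_t-x^*\|\le t^{-\kappa(t)}\quad\text{for all large }t.$$
In particular, $\pi_t\to x^*$.

**(b) A uniform bound.** There is $T_0$, depending only on $N,\gamma,p$ and $(w_k)$, such that for all $T\ge T_0$,
$$\Pr\big[\operatorname{gap}(\pi_t)\le t^{-\kappa(t)}\text{ for all }t\ge T\big]\ge1-1/T.$$

The rule also has the following property, for any admissible sequence and whatever the other players do.

**(c) No regret.** Let $|S|=1$. Suppose one player follows the rule against reward vectors $r_t(\cdot)\in[0,1]^{A_i}$ chosen by an adaptive adversary who does not see her current action. Almost surely, for all large $T$,
$$\max_{a\in A_i}\sum_{t\le T}\big(r_t(a)-r_t(a_{i,t})\big)\le T^{1-\kappa(T)}=o(T).$$

**Corollary 2.** For any function $\omega(t)\to\infty$, a single payoff-based rule converges almost surely to a stationary Nash equilibrium in every finite communicating game, at rate $t^{-1/\omega(t)}$. If an upper bound $N$ on the size is known, the rate can be made $t^{-c}$ with $c=c(N)>0$.

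*Proof.* For the second claim, take $w_k$ constant. For the first, start from $100$ and raise $w_k$ by one at indices $k_1<k_2<\cdots$. Choose $k_j>2k_{j-1}$ so large that
$$(100+j)^{3(100+j)}\le\min\Big\{\sqrt{k_j},\ \inf_{t\ge2^{k_j}}\omega(t)\Big\}.$$
The resulting sequence is admissible and unbounded, and $\kappa(t)\ge1/\omega(t)$ for large $t$. ∎

To my knowledge, (a) is new already for normal-form games. I also know of no earlier payoff-based guarantee of type (a) or (b) for general-sum stochastic games without structural assumptions.

### 1.4 Ideas and credit

Bistritz and Leshem [4] maximize welfare in a bandit collision game. In each epoch their players estimate payoffs, run a content/discontent search on the estimates, and exploit the outcome for an exponentially long time. A slowly growing parameter eventually dominates all unknown constants. Their search adapts the one in [11] so that it needs no "interdependence" assumption.

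We use this architecture for Nash equilibrium. Three further problems must be solved.

1. **The search must not disturb actual play.** Payoffs are polynomial in the policies. Players can therefore evaluate a distant profile by moving slightly towards it and extrapolating. This is classical polynomial extrapolation.

2. **The search must succeed in degenerate games.** We let a satisfied player remain discontent with probability $1/2$. The discontent set can then always grow or vanish. The idea of enlarging the unsatisfied set and then solving its subgame comes from [15]. The satisfaction test is the regret test of [7].

3. **A vanishing gap does not imply convergence.** Suppose players 1 and 2 play matching pennies, while player 3 is paid for guessing player 1's action and affects nobody. If player 1 approaches $1/2$ from alternating sides, a player 3 who best-responds too precisely jumps forever. To prevent this, each player learns how many players influence her and uses a coarser tolerance when that number is larger. A Łojasiewicz inequality then makes all movements summable.

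## 2. Preliminaries

We use two published results, along with standard concentration inequalities and the Tarski–Seidenberg theorem.

- **Fink [6].** Every finite discounted stochastic game has a stationary Nash equilibrium. This applies to the game among any subset of players when the others are frozen at stationary policies.
- **Exp3.P [2].** For every horizon $H$, number of arms $K\ge2$ and $\eta\in(0,1)$, there is a bandit algorithm with the following guarantee. Against any adaptive adversary with rewards in $[0,1]$, its regret at time $H$ is $O(\sqrt{HK\ln(HK/\eta)})$ with probability at least $1-\eta$.

### Local models

When the others play $x_{-i}$, player $i$ faces a Markov decision process. Let $M_i(x)$ be the vector of its mean rewards and transition probabilities. It lies in the convex set
$$\mathcal M_i=[0,1]^{S\times A_i}\times\Delta(S)^{S\times A_i}.$$
It does not depend on $x_i$, and it is affine in each $x_j$ with $j\ne i$.

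We have $g_i(x)=\Gamma_i(x_i,M_i(x))$, where $\Gamma_i(x_i,M)$ is the largest suboptimality of $x_i$ in $M$ over initial states. Player $i$ can compute the function $\Gamma_i$.

The normalized value of a Markov reward process solves $V=(1-\gamma_i)r+\gamma_iPV$. So two such values satisfy
$$\|V-V'\|\le\|r-r'\|+(1-\gamma_i)^{-1}\max_s\|P(\cdot\mid s)-P'(\cdot\mid s)\|_1 .$$
Hence there is $L=L(N,\gamma)\ge1$ such that
$$|\Gamma_i(x_i,M)-\Gamma_i(x_i,M')|\le L\|M-M'\|,\qquad |g_i(x)-g_i(x')|\le L\|x-x'\|.\tag{1}$$

Let $D$ be a set of players, let $\xi$ be uniform on $X_D=\prod_{i\in D}X_i$, and let $z\in X_D$. For $0<\eta\le1$,
$$\Pr[\|\xi-z\|\le\eta]\ge\eta^N,\tag{2}$$
because this ball contains $(1-\eta)z+\eta X_D$.

### An error bound

The next lemma is a Łojasiewicz inequality with a uniform exponent. Such bounds are classical [13], and we include a short proof.

**Lemma 3.** There is an integer $\Lambda=\Lambda(N)\ge1$ such that every game of size at most $N$ has a constant $K$ with
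$$\operatorname{dist}(x,\mathrm{NE})\le K\operatorname{gap}(x)^{1/\Lambda}\qquad\text{for all }x\in X.$$
Here $\mathrm{NE}$ is the set of stationary equilibria.

*Proof.* There are finitely many choices of $n$, $|S|$ and the $|A_i|$, so fix one. Let $\zeta=(u,P,(\gamma_i))$ parametrize the game. For $v\in[0,1]$ put
$$\phi_\zeta(v)=\max\{\operatorname{dist}(x,\mathrm{NE}):\operatorname{gap}(x)\le v\}.$$
By Fink's theorem and compactness, $\phi_\zeta$ is well defined and $\phi_\zeta(v)\to0$ as $v\to0$.

Values are rational functions of $(\zeta,x)$. By Tarski–Seidenberg, the set $\{(\zeta,v,\phi_\zeta(v))\}$ is described by sign conditions on finitely many polynomials. Let $\Lambda\ge1$ bound the sum of their degrees.

Fix $\zeta$. Let $F(v,f)$ be the product of those polynomials that do not vanish identically at this $\zeta$. Then $F(v,\phi_\zeta(v))=0$ for all $v\in[0,1]$. Otherwise all the signs would be constant near that point, and the graph of $\phi_\zeta$ would contain an open set.

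Divide $F$ by the highest power of $v$ that divides it. The identity persists for $v>0$, and now $F(0,\cdot)$ is a nonzero polynomial of degree at most $\Lambda$. So there are constants $c,c'>0$ such that, for small $v>0$,
$$c\,\phi_\zeta(v)^\Lambda\le|F(0,\phi_\zeta(v))|=|F(0,\phi_\zeta(v))-F(v,\phi_\zeta(v))|\le c'v .$$
This proves the bound for small gaps. Distances are at most $1$, so enlarging $K$ proves it for all gaps. ∎

We set $w_0(N)=\max\{100,\,20N,\,2\Lambda(N)\}$.

### Scales

Epoch $k\ge1$ consists of the rounds $2^k\le t<2^{k+1}$. In epoch $k$ we write $w=w_k$ and
$$\sigma_{k,d}=2^{-k/w^d},\quad \varepsilon=\sigma_{k,2},\quad\theta_k=\sigma_{k,2w},\quad\delta=2^{-k/20},\quad R=\lceil2^{k/100}\rceil,\quad B=\lceil2^{k/2}\rceil.$$
The scales increase with $d$, and $\sigma_{k,d}=\sigma_{k,d+1}^{\,w}$. Also $\theta_k\ge\varepsilon\ge2^{-k/10^4}$. For large $k$,
$$(2R+1)\delta\le\varepsilon/4,\qquad \sigma_{k-1,d}\le2\sigma_{k,d},\qquad\theta_{k-1}\le2\theta_k,\qquad\sigma_{k,d}\le2^{-\sqrt k}\ \ (d\le3w).\tag{3}$$

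For $t$ in epoch $k$ we have $\theta_k^{1/4}\le2^{-2k/w^{3w}}\le t^{-\kappa(t)}\le\sigma_{k,3w}$. Thus $t^{-\kappa(t)}\to0$. Moreover, for any constant $K$ and all large $k$,
$$K\sqrt{\theta_k}\le t^{-\kappa(t)}\quad\text{throughout epoch }k.\tag{4}$$

**Lemma 4.** If $\lim_kw_k\ge3d$, then $\sum_{m\ge k}\sigma_{m,d}\le\sigma_{k,d+1}^2$ for all large $k$.

*Proof.* Put $E=k/w^d$, which is at least $\sqrt k$ for large $k$. For $m\ge k$, choose the integer $q\ge1$ with $2^{q-1}k\le m<2^qk$. Then $w_m\le w+q$, so
$$(w_m/w)^d\le e^{qd/w}\le e^{q/3}\le2^{q/2}\le\sqrt{2m/k}.$$
Once $E\ge4$, this gives $m/w_m^d\ge(E/2)\sqrt{m/k}\ge E/4+\sqrt{m/k}$. Hence, for large $k$,
$$\sum_{m\ge k}\sigma_{m,d}\le2^{-E/4}\int_0^\infty2^{-\sqrt{v/k}}\,dv\le5k\,2^{-E/4}\le2^{-E/5}=\sigma_{k,d+1}^{\,w/5}\le\sigma_{k,d+1}^2.\qquad∎$$

## 3. The rule

Player $i$ enters epoch $k$ with a *baseline* $b_i^{k-1}\in X_i$ and leaves it with a baseline $b_i^k$. The initial baseline $b_i^0$ is the uniform policy, which she also plays in round 1. For a policy $b_i$, write $\bar b_i=(1-\varepsilon)b_i+\varepsilon\cdot\mathrm{uniform}$.

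The length of every routine below depends only on $k$ and $w$, so the players stay synchronized.

### Subroutine Probe$(y)$

Each player $i$ holds a policy $y_i$, known only to her.

1. For $\ell=0,\dots,w$, she plays $(1-\lambda_\ell)\bar b_i^{k-1}+\lambda_\ell y_i$ for a block of $B$ rounds, where $\lambda_\ell=\ell\varepsilon/w$.
2. For each block and each pair $(s,a_i)$, she averages her reward and the indicator vector of the next state over the first $Q=\lceil2^{k/4}\rceil$ visits to that pair. She uses zero if there are fewer visits. This gives a vector $\widehat M_{i,\ell}$.
3. She takes the polynomial of degree at most $w$ through the points $(\lambda_\ell,\widehat M_{i,\ell})$ and evaluates it at $\lambda=1$. Let $\widehat M_i$ be the Euclidean projection of the result onto $\mathcal M_i$.

Her outputs are $\widehat M_i$ and $\hat g_i=\Gamma_i(y_i,\widehat M_i)$.

### Subroutine Alarm

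Some players start *alarmed*. The following is repeated $k^2$ times.

1. Each player draws a uniformly random deterministic policy $v_i$. An alarmed player independently draws a second one, $v_i'$. The others set $v_i'=v_i$.
2. The players run Probe$(v)$ and Probe$(v')$.
3. A player whose two outputs $\widehat M_i$ differ by more than $2\delta$ becomes alarmed.

An alarmed player stays alarmed until the call ends.

### Epoch $k$

**Phase 1: census.** Call Alarm $k$ times. In each call, each player starts alarmed with probability $1/2$, independently. Let $f_i$ be the fraction of calls that player $i$ ends unalarmed. She picks $\hat h_i\in\{1,\dots,w\}$ minimizing $|f_i-2^{-\hat h_i}|$. Her *tolerance* and *radius* are
$$\tau_i=\sigma_{k,2\hat h_i},\qquad\rho_i=\sigma_{k,2\hat h_i+1}.$$
Whatever the census returns, $\varepsilon\le\tau_i\le\theta_k$.

**Phase 2: local search.** Each player sets her *candidate* to $y_i=b_i^{k-1}$. There are stages $h=1,\dots,w$. At the start of stage $h$, exactly the players with $\hat h_i=h$ are *active*. Every player draws independent uniform policies $\xi_i^1,\dots,\xi_i^R\in X_i$. The stage has trials $\ell=1,\dots,R$:

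1. Active players propose $\xi_i^\ell$, and the others propose $y_i$. The proposed profile is probed.
2. An active player *objects* if $\hat g_i>\tau_i/2$ or $\|\xi_i^\ell-b_i^{k-1}\|>\rho_i$.
3. Alarm is called, with the objecting players starting alarmed. An active player who ends unalarmed sets $y_i=\xi_i^\ell$ and becomes inactive.

**Phase 3: content/discontent search.** All players start *content*, with their candidates from Phase 2. In steps $\ell=1,\dots,R$:

1. Each discontent player redraws $y_i$ uniformly from $X_i$. Then $y$ is probed.
2. Player $i$ *passes* if $\hat g_i\le\tau_i+2\ell\delta$.
3. A player who fails becomes discontent. A content player who passes stays content. A discontent player who passes becomes content with probability $1/2$.

At the end, $b_i^k=y_i$.

**Phase 4: exploitation.** Player $i$ plays $\bar b_i^k$ for the rest of the epoch.

If $|S|=1$, she adds a standard safeguard, which is needed only for part (c). For each $a\in A_i$ she keeps the running sum, over Phase 4,
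$$Z_i(a)=\sum_t\Big(\frac{r_{i,t}\mathbf 1\{a_{i,t}=a\}}{\bar b_i^k(a)}-r_{i,t}\Big).$$
If some $Z_i(a)$ exceeds $2^k\sqrt{\theta_k}$, she *switches* to Exp3.P for the rest of the epoch, with $H=2^k$ and $\eta=4^{-k}$.

**Length.** Phases 1–3 take $\big(2k^3+wR(1+2k^2)+R\big)(w+1)B$ rounds. This is at most $2^{2k/3}$ for all large $k$. In the finitely many epochs where it is not, each player just plays her baseline and keeps it.

By construction,
$$\|\pi_t-b^{k-1}\|\le2\varepsilon\ \text{ in Phases 1–3},\qquad\|\pi_t-b^k\|\le\varepsilon\ \text{ in Phase 4 if nobody switches.}\tag{5}$$

## 4. The uniform bound

In this section, "large $k$" and the positive constants $c$ depend only on $N,\gamma,p$ and $(w_k)$. In particular $w\ge20N$, so
$$\varepsilon^N\ge\varepsilon^{N^2}\ge2^{-k/400}.\tag{6}$$

Call a probe of $y$ *accurate* if $\|\widehat M_i-M_i(y)\|\le\delta/L$ for all $i$. By (1), this implies $|\hat g_i-g_i(y)|\le\delta$.

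**Lemma 5.** For large $k$, each probe is accurate with probability at least $1-2^{-k^2}$, conditionally on $y$ and the entire past.

*Proof.* Fix a block, with profile $x$, and a triple $(i,s,a_i)$. Every player gives every action probability at least $\varepsilon/(2N)$.

From any state, $s$ can be reached along at most $|S|-1$ edges of the communication graph. So each window of $|S|$ rounds contains a visit to $(s,a_i)$ with conditional probability at least $(p\varepsilon/(2N))^N\ge c\,2^{-k/400}$. The number of visits therefore dominates a binomial variable whose mean is at least $2Q$ for large $k$. By Chernoff's bound, there are fewer than $Q$ visits with probability at most $e^{-Q/4}$.

Imagine the block continued forever. The observations at successive visits are then independent and identically distributed, and their mean is the $(s,a_i)$ part of $M_i(x)$. By Hoeffding's inequality, each coordinate of the average of the first $Q$ observations errs by more than $2^{-k/10}$ with probability at most $2\exp(-2\cdot2^{k/20})$.

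By a union bound, with probability at least $1-2^{-k^2}$ all block estimates have error at most $2^{-k/10}$.

The map $\lambda\mapsto M_i((1-\lambda)\bar b^{k-1}+\lambda y)$ is a polynomial of degree at most $n-1\le w$. Its value at $1$ is $M_i(y)$. The absolute values of the Lagrange weights sum to
$$\sum_{\ell=0}^w\prod_{\ell'\ne\ell}\frac{1-\lambda_{\ell'}}{|\lambda_\ell-\lambda_{\ell'}|}\le(w+1)(w/\varepsilon)^w=(w+1)w^w2^{k/w}\le\sqrt k\,2^{k/100}.$$
So the extrapolation error is at most $\sqrt k\,2^{-9k/100}$. Projection multiplies the maximum-norm error by at most a constant depending on $N$. The result is at most $\delta/L$ for large $k$. ∎

**Lemma 6.** For large $k$, the following holds for any candidates and tolerances at the start of Phase 3.

1. With probability at least $1-2^{-k^2}$, all players are content at the end of some step.
2. If this happens and all probes are accurate, then $g_i(b^k)\le2\tau_i$ for all $i$.

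*Proof.* Suppose the discontent set after some step is $D\ne\emptyset$. Freeze the other players at their candidates, and let $z\in X_D$ be an equilibrium of the resulting game.

By (2), the next draw of $y_D$ is within $\varepsilon/(2L)$ of $z$ with probability at least $(\varepsilon/(2L))^N$. Given such a draw, the probe is accurate with probability at least $1/2$. In that case every $i\in D$ passes, because $\hat g_i\le\varepsilon/2+\delta\le\tau_i$. There are now two cases.

- All players outside $D$ pass. Then, with probability at least $2^{-n}$, everyone becomes content.
- Some player outside $D$ fails. Then, with probability at least $2^{-n}$, all of $D$ stays discontent, so the discontent set strictly grows.

Thus in each step a nonempty discontent set vanishes or strictly grows with conditional probability at least $q=2^{-n-1}(\varepsilon/(2L))^N$. It cannot grow $n$ times in a row. So it vanishes within $n$ steps with probability at least $q^n$, and $q^n\ge c\,2^{-k/400}$ by (6). The probability that it is nonempty after every step is at most
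$$(1-q^n)^{\lfloor(R-1)/n\rfloor}\le\exp(-c\,2^{3k/400})\le2^{-k^2}.$$

Now suppose everyone is content after step $\ell$ and all probes are accurate. Everyone passed at step $\ell$, so $g_i(y)\le\tau_i+(2\ell+1)\delta$. Any later probe of the same $y$ gives $\hat g_i\le\tau_i+2(\ell+1)\delta$. Hence everyone keeps passing, and $y$ never changes again. By (3), $g_i(b^k)\le\tau_i+\varepsilon/4\le2\tau_i$. ∎

Call epoch $k$ *sound* if all its probes are accurate, $g_i(b^k)\le2\tau_i$ for all $i$, and nobody switches.

**Lemma 7.** For large $k$, epoch $k$ is sound with probability at least $1-2^{-k^2/2}$.

*Proof.* There are at most $2^k$ probes. By Lemmas 5 and 6, the first two conditions fail with probability at most $(2^k+1)2^{-k^2}$.

Suppose they hold and $|S|=1$. Consider Phase 4 with switching disabled. This process agrees with the real one until the first switch.

The increments of $Z_i(a)$ are independent, have absolute value at most $N/\varepsilon$, and have mean at most $g_i(\bar b^k)\le(2+L)\theta_k$. Apply Hoeffding's inequality and a union bound over players, actions and times. With probability at least $1-2^{-k^2}$, all the running sums stay below
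$$(2+L)2^k\theta_k+2^{2k/3}\le(3+L)2^k\theta_k<2^k\sqrt{\theta_k}.$$
In that case nobody switches. ∎

**Proof of Theorem 1(b).** Suppose epochs $k-1$ and $k$ are sound. By (3), both $b^{k-1}$ and $b^k$ have gap at most $4\theta_k$. By (1), (5) and (4), throughout epoch $k$,
$$\operatorname{gap}(\pi_t)\le(4+2L)\theta_k\le t^{-\kappa(t)}.$$
The probability that some epoch $k\ge\lfloor\log_2T\rfloor-1$ is not sound is at most the sum of $2^{-k^2/2}$ over those $k$. This is at most $1/T$ for large $T$. ∎

## 5. Convergence to a single equilibrium

In this section, "large $k$" may depend on the game.

### 5.1 The influence graph

For $j\ne i$, draw an edge $j\to i$ if $M_i(x)\ne M_i(x')$ for two profiles that differ only in player $j$'s policy. The map $M_i$ is affine in each policy, and each $X_j$ is the convex hull of the deterministic policies. So the two profiles can be chosen deterministic. Fix such a *witness pair* for each edge.

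Let $\operatorname{Anc}(i)$ consist of $i$ and all players with a directed path to $i$. The *rank* of $i$ is $h_i=|\operatorname{Anc}(i)|$. A *component* is a strongly connected component of this graph. We use two immediate facts.

- The function $g_i$ depends only on the policies of the players in $\operatorname{Anc}(i)$.
- If $j\in\operatorname{Anc}(i)$, then $h_j\le h_i$. Equality holds exactly when $i$ and $j$ lie in the same component.

A call of Alarm is *correct* if each player $i$ ends alarmed exactly when some member of $\operatorname{Anc}(i)$ started alarmed.

Call an epoch *good* if it is sound and the following hold:

1. Every call of Alarm is correct.
2. $\hat h_i=h_i$ for all $i$.
3. In every stage of Phase 2, each point of $X$ is within $\varepsilon/(8L)$ of one of the profiles $\xi^1,\dots,\xi^R$.

**Lemma 8.** Almost surely, all sufficiently late epochs are good.

*Proof.* By Lemma 7 and the Borel–Cantelli lemma, it suffices to show that conditions 1–3 have summable failure probabilities.

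*Condition 1.* If no in-neighbour of $i$ is alarmed, then $M_i(v)=M_i(v')$. So when probes are accurate, the alarm spreads only along edges.

For large $k$, the two values of $M_i$ at the witness pair of any edge $j\to i$ differ by more than $4\delta$. Let $W$ be the number of deterministic profiles. If $j$ is alarmed at the start of a repetition, then $(v,v')$ is this witness pair with probability at least $W^{-2}$, whoever else is alarmed. Both probes are then accurate with probability at least $1/2$, and in that case $i$ is alarmed afterwards.

Split the repetitions into $n$ groups of $\lfloor k^2/n\rfloor$. In each group, an edge whose tail is alarmed at the start transmits the alarm, except with probability at most $(1-W^{-2}/2)^{\lfloor k^2/n\rfloor}$. Shortest paths have fewer than $n$ edges, and an epoch has at most $2^k$ calls. So the probability that all probes are accurate but condition 1 fails is at most
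$$2^kn^3(1-W^{-2}/2)^{\lfloor k^2/n\rfloor},$$
which is summable.

*Condition 2.* Let $f_i'$ be the fraction of census calls in which no member of $\operatorname{Anc}(i)$ starts alarmed. It is an average of $k$ independent Bernoulli variables with mean $2^{-h_i}$. Hence $|f_i'-2^{-h_i}|<2^{-n-2}$, except with probability at most $2\exp(-2k\,4^{-n-2})$.

Under condition 1 we have $f_i=f_i'$. Every other power of two is at distance at least $2^{-n-1}$ from $2^{-h_i}$, and $h_i\le n\le w$. So $\hat h_i=h_i$.

*Condition 3.* Put $\eta=\varepsilon/(16L)$. Fix an $\eta$-net of $X$ with at most $\lceil1/\eta\rceil^N$ points. By (2), the probability that in some stage some net point has no draw within distance $\eta$ is at most
$$w\lceil1/\eta\rceil^N\exp(-R\eta^N).$$
This is summable by (6). ∎

### 5.2 Proof of Theorem 1(a)

Fix a sample path on which all late epochs are good. The rest of the argument is deterministic, and "large $k$" may depend on the path.

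Let $U_h=\{i:h_i\le h\}$. This set contains all ancestors of its members. We prove the following statement by induction on $h=0,\dots,n$.

> **$(H_h)$** In every sufficiently late epoch, the candidate profile $y$ at the end of Phase 2 satisfies $g_i(y)\le\tau_i$ for all $i\in U_h$.

**Consequences of $(H_h)$.** In Phase 3, as long as no member of $U_h$ has moved, each of them has $\hat g_i\le\tau_i+\delta$. So each passes and stays content. Therefore no member of $U_h$ moves in Phase 3.

In Phase 2, a candidate never leaves the ball of radius $\rho_i$ around the baseline. Hence, for large $k$,
$$\|b_i^k-b_i^{k-1}\|\le\rho_i\le\sigma_{k,2h+1}\qquad(i\in U_h).$$
Lemma 4 applies, since $3(2h+1)\le20N$. It shows that each such sequence $b_i^k$ converges to some $x_i^*$, and that for large $k$,
$$\|b_i^{k-1}-x_i^*\|\le\sigma_{k,2h+2}^2,\qquad\|b_i^k-x_i^*\|\le\sigma_{k,2h+2}^2\qquad(i\in U_h).\tag{7}$$

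**Induction step.** The statement $(H_0)$ is vacuous. Assume $(H_{h-1})$. Put $U=U_{h-1}$, and let $C$ be a component of rank $h$. Write
$$\tau=\sigma_{k,2h},\qquad\rho=\sigma_{k,2h+1},\qquad\text{so that }\tau=\rho^w.$$
By (7), both $b_U^{k-1}$ and $b_U^k$ are within $\tau^2$ of $x_U^*$.

For $i\in C$, the function $g_i$ depends only on $(x_C,x_U)$. Let $G_C$ be the game among the members of $C$ in which $U$ is frozen at $x_U^*$ and all remaining players are frozen at the uniform policy. This game does not depend on $k$.

*An equilibrium of $G_C$ is close to the baseline.* Epoch $k-1$ is good, so $g_i(b^{k-1})\le2\sigma_{k-1,2h}\le4\tau$ for $i\in C$. By (1), the gap of $b_C^{k-1}$ in $G_C$ is at most $4\tau+L\tau^2\le5\tau$.

By Lemma 3, $G_C$ has an equilibrium $z$ with
$$\|z-b_C^{k-1}\|\le K(5\tau)^{1/\Lambda}\le5K\rho^2\le\rho/2.\tag{8}$$
Here we used $w\ge2\Lambda$, the fact that $K$ does not depend on $k$, and $\rho\to0$.

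*The members of $C$ act together in stage $h$.* Their ancestors outside $C$ lie in $U$ and are inactive, so they never object. The alarm calls are correct and $C$ is strongly connected. Hence in each trial, all members of $C$ end alarmed if one of them objects, and none ends alarmed otherwise. So they all adopt their proposals in the first trial in which none of them objects.

*Such a trial exists.* The members of $U$ have finished their stages and do not move in Phase 3. So throughout stage $h$ they propose $b_U^k$.

By condition 3, some draw satisfies $\|\xi_C^\ell-z\|\le\varepsilon/(8L)\le\tau/(8L)$. For $i\in C$ and large $k$, (1) and (8) give
$$g_i(\xi_C^\ell,b_U^k)\le L\max\{\tau/(8L),\tau^2\}=\tau/8,\qquad\|\xi_i^\ell-b_i^{k-1}\|\le\tau/8+\rho/2\le\rho.$$
If $C$ is still active in trial $\ell$, then $\hat g_i\le\tau/8+\delta\le\tau/2$ for all $i\in C$. So nobody in $C$ objects.

When $C$ adopts its proposals, $g_i\le\tau/2+\delta\le\tau$ for all $i\in C$. No ancestor of $C$ changes her candidate later in Phase 2, so this still holds at the end of the phase. There are finitely many components, and $(H_h)$ follows.

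**Conclusion.** Taking $h=n$ shows that $b^k$ converges to some $x^*\in X$. Since $\operatorname{gap}(b^k)\le2\theta_k\to0$, the limit is an equilibrium. By (5), (7) and (4), for $t$ in a late epoch $k$,
$$\|\pi_t-x^*\|\le2\varepsilon+\sigma_{k,2n+2}^2\le3\theta_k\le t^{-\kappa(t)}.\qquad∎$$

## 6. Regret against arbitrary opponents

**Proof of Theorem 1(c).** Fix a large $k$. We bound the regret against each action $a$ on every initial segment of epoch $k$.

*Phases 1–3* contribute at most $2^{2k/3}$.

*Phase 4, up to the round that triggers a switch.* The true regret minus $Z_i(a)$ is a martingale with increments bounded by $|A_i|/\varepsilon$. By Azuma's inequality and a union bound, it stays below $2^{2k/3}$ for all actions and times, except with probability $2^{-k}$. Throughout this period,
$$Z_i(a)\le2^k\sqrt{\theta_k}+|A_i|/\varepsilon\le2^k\sqrt{\theta_k}+2^{2k/3}.$$

*After a switch.* For each $m\le2^k$, apply the Exp3.P guarantee to the adversary that agrees with the real one for $m$ rounds and gives zero rewards afterwards. By a union bound, the regret on every initial segment after the switch is at most $2^{2k/3}$, except with probability $2^k4^{-k}=2^{-k}$.

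By Borel–Cantelli, almost surely every initial segment of every late epoch $k$ has regret at most
$$2^k\sqrt{\theta_k}+4\cdot2^{2k/3}\le5\cdot2^k\sqrt{\theta_k}.$$
Write $\sqrt{\theta_m}=2^{-m\beta_m}$. The sequence $\beta_m$ is nonincreasing and at most $1/2$, so
$$\sum_{m\le k}2^m\sqrt{\theta_m}\le\sum_{m\le k}2^{m(1-\beta_k)}\le4\cdot2^k\sqrt{\theta_k}.$$
The early epochs contribute a finite amount, and $2^k\sqrt{\theta_k}\to\infty$. So for $T$ in a late epoch $k$, the total regret is at most $21\,T\sqrt{\theta_k}$. By (4), this is at most $T^{1-\kappa(T)}$. ∎

## 7. Consequences and limits

**Stationary opponents.** Suppose some players use fixed stationary policies and the rest follow the rule. Theorem 1 applies to the induced game whenever it is communicating, which is automatic in normal form. In particular, a lone learner converges to a best response.

**An explicit exponent.** Suppose $N$ is known and only the gap bound is wanted. Take $w=\max\{100,20N\}$, omit Phases 1 and 2, and start Phase 3 from the baseline with $\tau_i=\varepsilon$. Section 4 then gives $\operatorname{gap}(\pi_t)\le(4+2L)\varepsilon=O(t^{-1/w^2})$, with the same probability guarantee as in (b).

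**Limits.** Theorem 1 is a possibility result. The rule uses a common starting round and unbounded memory, and its constants are far too large for practice. I do not claim that the exponents are optimal. This paper does not settle whether one rule can achieve a rate $t^{-c}$ in all finite games with a universal $c>0$.
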